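# The $K_t$-functional for the interpolation couple $X_0(A_0),X_1(A_1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Pisier's formula for the $K_t$-functional of $(L_1(A_0),L_\infty(A_1))$ to $(X_0(A_0),X_1(A_1))$, where $X_0,X_1$ are arbitrary function lattices. The formula is an equality for Banach spaces and an equivalence for quasi-Banach spaces. It needs neither lattice convexity nor the Fatou property. For three or more spaces it holds under these two hypotheses, and it can fail if either is removed.

For a compatible couple $(A_0,A_1)$ of Banach or quasi-Banach spaces and $x\in A_0+A_1$, put
$$K_t(x;A_0,A_1)=\inf\{\|x_0\|_{A_0}+t\|x_1\|_{A_1}:\ x=x_0+x_1\}.$$
Pisier [7, Theorem 5] proved that for Banach couples
$$K_t(f;L_1(A_0),L_\infty(A_1))=\sup_{\phi\ge0,\ \int\phi\,d\mu\le t}\ \int K_{\phi(\omega)}(f(\omega);A_0,A_1)\,d\mu(\omega).\tag{1}$$
He left the quasi-Banach case open [7, Remark 9]. Ericsson [3] gave exact formulas for the pairs $(X(A),\ell_\infty(B))$, where $X$ has the lattice property. In both papers the second lattice is an $L_\infty$-space. Here both lattices will be arbitrary.

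Throughout, $(\Omega,\mu)$ is $\sigma$-finite. A *function lattice* is a quasi-normed space $X\subset L_0(\mu)$ which contains a strictly positive function, and in which $|g|\le|h|$, $h\in X$ imply $g\in X$ and $\|g\|\le\|h\|$. We put $\|g\|=\infty$ for $g\notin X$. By the Aoki–Rolewicz theorem (see [1]), after an equivalent renorming $X$ is *$p$-normed* for some $0<p\le1$, that is, $\|g+h\|^p\le\|g\|^p+\|h\|^p$. All quasi-norms below are assumed to be of this kind, so they are continuous. The space $X(A)$ consists of the strongly measurable $f:\Omega\to A$ with $\|f(\cdot)\|_A\in X$.

We set up the notation for a compatible tuple $(A_0,\dots,A_n)$ and lattices $X_0,\dots,X_n$. For $u\in\mathbf R_+^{n+1}$, with zero coordinates allowed, let
$$K(u;x)=\inf\Big\{\sum u_j\|x_j\|_{A_j}:\ x=\sum x_j\Big\}.$$
This is concave, nondecreasing and positively homogeneous in $u$. We call $f$ *measurable* if it is a sum of strongly measurable functions $f_j:\Omega\to A_j$. A *weight* is a measurable map $\phi:\Omega\to\mathbf R_+^{n+1}$, and $K(\phi;f)$ denotes the function $\omega\mapsto K(\phi(\omega);f(\omega))$. This function is measurable. Indeed, if $Z=\{z\in\prod A_j:\sum z_j=0\}$, then
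$$K\Big(u;\sum y_j\Big)=\inf_{z\in Z}\sum u_j\|y_j+z_j\|_{A_j}\tag{2}$$
is upper semicontinuous in $(u,y)$.

Fix $t_0,\dots,t_n>0$. For couples we take $t_0=1$, $t_1=t$. For a measurable $h:\Omega\to\mathbf R_+^{n+1}$ write
$$\|h\|_t=\sum t_j\|h_j\|_{X_j},\qquad \langle\phi,h\rangle=\sum\phi_jh_j.$$
Let $K_t(f)=\inf\{\sum t_j\|f_j\|_{X_j(A_j)}:f=\sum f_j\}$. Every decomposition of $f$ satisfies $K(\phi;f)\le\sum\phi_j\|f_j(\cdot)\|_{A_j}$. Hence $K_t(f)$ is at least
$$S_t(f)=\sup_\phi\ \inf\{\|h\|_t:\ h\ge0,\ K(\phi;f)\le\langle\phi,h\rangle\ \text{a.e.}\}.\tag{3}$$
The inner infimum is the $K_t$-functional of the scalar function $K(\phi;f)$ for the weighted lattices $\phi_jX_j$. For couples, these scalar lower bounds determine $K_t(f)$.

**Theorem 1.** *Let $(A_0,A_1)$ be a compatible couple of Banach spaces, and let $f\in X_0(A_0)+X_1(A_1)$. If $X_0,X_1$ are any normed function lattices, then for all $t>0$*
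$$K_t(f;X_0(A_0),X_1(A_1))=\sup_\phi K_t\big(K(\phi;f);\phi_0X_0,\phi_1X_1\big).\tag{4}$$
*More generally, if $X_0,X_1$ are any $p$-normed function lattices, $0<p\le1$, then*
$$S_t(f)\le K_t(f)\le c_p\,S_t(f).\tag{5}$$
*Here $c_p$ depends only on $p$, $c_1=1$, and $c_p=1+O\big((1-p)\log\frac1{1-p}\big)$ as $p\to1$. If $A_0,A_1$ are quasi-Banach spaces, (5) holds with $2c_p$ in place of $c_p$.*

We recover (1) after Theorem 4, and Proposition 8 shows that the order of $c_p-1$ is optimal. The Hahn–Banach argument of [7] is not available here, since $X_j$ may have no nonzero continuous functional. We use instead a minimax argument with a bounded number of steps. It rests on two lemmas, valid for all $n$.

Call a measurable $h\ge0$ a *majorant* of $f$ if, for almost every $\omega$, we have $K(u;f(\omega))\le\langle u,h(\omega)\rangle$ for all $u\in\mathbf R_+^{n+1}$. Let $D_t(f)$ be the infimum of $\|h\|_t$ over all majorants.

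**Lemma 2.** *For every measurable $f$,*
$$S_t(f)\le D_t(f)\le K_t(f)\le\kappa D_t(f),$$
*where $\kappa=1$ if the $A_j$ are normed, and $\kappa=n+1$ in general.*

**Proof:** The first two inequalities are clear. Let $h$ be a majorant with $\|h\|_t<\infty$, and let $e_j\in X_j$ be strictly positive. We claim that for almost every $\omega$ there is a decomposition $f(\omega)=\sum x_j$ with
$$\|x_j\|_{A_j}<\kappa\,(h_j+e_j)(\omega)\qquad(0\le j\le n).\tag{6}$$
In the normed case, the set $G$ of those $a\in\mathbf R^{n+1}$ for which some decomposition has $\|x_j\|\le a_j$ for all $j$ is convex and stable under increasing the coordinates. A functional $u$ strictly separating $h(\omega)$ from $\overline G$ would therefore be nonnegative and satisfy $\langle u,h(\omega)\rangle<K(u;f(\omega))$. So $h(\omega)\in\overline G$, which gives (6). In the general case take $u_j=1/(h_j+e_j)(\omega)$. Then $K(u;f(\omega))<n+1$, which again gives (6).

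Now write $f=\sum f_j^0$ with $f_j^0$ strongly measurable. For $z\in Z$, the set
$$U_z=\{(y,b):\ \|y_j+z_j\|<b_j\text{ for all }j\}$$
is open in $\prod A_j\times\mathbf R^{n+1}$. Off a null set, the map $\omega\mapsto(f^0(\omega),\kappa(h+e)(\omega))$ has separable range, and by (6) this range is covered by the $U_z$. So a sequence of them covers it. Let $z(\omega)$ be the first term of the sequence that works at $\omega$. The functions $f_j=f_j^0+z_j$ are strongly measurable, add up to $f$, and give $K_t(f)\le\kappa\|h+e\|_t$. Replace $e$ by $\eta e$ and let $\eta\to0$. ∎

The next lemma adapts the multiplicative weights proof of the minimax theorem [4]. The device of discarding constraints once they are satisfied comes from covering algorithms, see [8]. What matters for us is that the number of steps and the coefficients do not depend on $\omega$.

**Lemma 3.** *Let $k(\omega,u)\ge0$ be concave and positively homogeneous in $u\in\mathbf R_+^{n+1}$, with $k(\phi)=k(\cdot,\phi(\cdot))$ measurable for every weight $\phi$. Let $\mathcal H$ be a set of measurable maps $\Omega\to\mathbf R_+^{n+1}$. Assume that for every weight $\phi$ there is $g\in\mathcal H$ with $k(\phi)\le\langle\phi,g\rangle$ a.e.*

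*Let $\phi^1,\dots,\phi^m$ be weights, let $M\ge1$ be an integer, and put $N=512\,m^2M^3$. Then there are $g^1,\dots,g^N\in\mathcal H$ such that*
$$k(\phi^i)\le\Big(1+\frac1M\Big)\Big\langle\phi^i,\frac1N\sum_{l=1}^Ng^l\Big\rangle\quad\text{a.e.}\qquad(1\le i\le m).$$
*If all the $\phi^i$ are strictly positive, the assumption is needed only for strictly positive weights.*

**Proof:** Put
$$\delta=\frac1{8M},\qquad W=\frac m\delta,\qquad\beta=\frac{\delta^2}m,\qquad T=\frac N{1+1/M},$$
so that $N=m^2/\delta^3$. Suppose that $g^1,\dots,g^l$ have been chosen, $l\ge0$. At the points where $k(\phi^i)>0$, put
$$z_i^s=\frac{\langle\phi^i,g^s\rangle}{k(\phi^i)},\qquad Y_i^l=\sum_{s\le l}z_i^s.$$
Say that $i$ is *active* at stage $l$, at the point $\omega$, if $k(\phi^i)>0$ and $Y_i^l<T$ there. With sums running over the active indices, define
$$\pi_i^l=e^{-\beta Y_i^l},\qquad\Phi^l=\sum\pi_i^l,\qquad\phi=\sum\frac{\pi_i^l}{k(\phi^i)}\,\phi^i.$$
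Where no index is active, take $\phi=\phi^1$ instead. Choose $g^{l+1}\in\mathcal H$ with $k(\phi)\le\langle\phi,g^{l+1}\rangle$. Since $k$ is superadditive, $k(\phi)\ge\Phi^l$, and therefore
$$\sum\pi_i^lz_i^{l+1}\ge\Phi^l.\tag{7}$$

We must show that almost everywhere no index is active at stage $N$. Fix $\omega$ at which (7) holds for all $l$, and suppose that some index is still active. Call the step from $l$ to $l+1$ exceptional if $z_i^{l+1}>W$ for some $i$ active at stage $l$. A given $i$ causes at most $1+T/W$ such steps, so there are at most $m+\delta T$ of them.

We always have $\Phi^{l+1}\le\Phi^l$. At a step which is not exceptional, we use (7) and the inequality $e^{-x}\le1-(1-\delta/2)x$, valid for $0\le x\le\delta=\beta W$. They give $\Phi^{l+1}\le e^{-(1-\delta/2)\beta}\Phi^l$. Since $\Phi^0\le m$ and $\Phi^N>e^{-\beta T}$, we obtain
$$(1-\delta/2)(N-m-\delta T)<T+\delta^{-2}m\log m.$$
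Each of $m$, $\delta T$ and $\delta^{-2}m\log m$ is at most $\delta N$. Hence $(1-4\delta)N<T$, that is, $(1-\frac1{2M})(1+\frac1M)<1$. This is false. ∎

**Proof of Theorem 1:** By Lemma 2 it suffices to show that $D_t(f)\le c_pS_t(f)$. Both quantities are finite, since $K_t(f)<\infty$. Fix $\lambda>S_t(f)$, an integer $M\ge2$, and a majorant $h$ with strictly positive components and $\|h\|_t<\infty$.

For $0\le\sigma\le1$ let $u(\sigma)=(1-\sigma,\sigma)$. Suppressing $\omega$ from the notation, put
$$k(\sigma)=K(u(\sigma);f),\qquad L(\sigma)=\langle u(\sigma),h\rangle.$$
The function $k$ is concave and upper semicontinuous on $[0,1]$, hence continuous. The function $L$ is affine and positive, and $k\le L$. Thus each set
$$J_i=\{\sigma:\ k(\sigma)\ge iL(\sigma)/M\}\qquad(0\le i\le M)$$
is a compact interval or is empty, and $J_0=[0,1]$. For $i\ge1$ let $\sigma_{2i-1},\sigma_{2i}$ be the endpoints of $J_i$, both taken to be $0$ if $J_i$ is empty. They are measurable in $\omega$. Indeed, $J_i$ meets an interval $[a,b]$, $a<b$, exactly when the supremum of $k-iL/M$ over the rationals of $[a,b]$ is nonnegative.

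Apply Lemma 3 to $K(u;f(\omega))$, to $\mathcal H=\{g\ge0:\|g\|_t<\lambda\}$ and to the $2M$ weights $u(\sigma_i)$. We obtain
$$\bar g=\Big(1+\frac1M\Big)\frac1N\sum_{l=1}^Ng^l,\qquad N=2^{11}M^5,\qquad\|g^l\|_t<\lambda,$$
such that the nonnegative affine function $\ell(\sigma)=\langle u(\sigma),\bar g\rangle$ dominates $k$ at all the $\sigma_i$. Since $\ell$ and $L$ are affine, $\ell\ge iL/M$ on the whole of $J_i$. Given $\sigma$, let $i$ be the largest index with $\sigma\in J_i$. Then
$$k(\sigma)\le\frac{i+1}ML(\sigma)\le\ell(\sigma)+\frac1ML(\sigma).$$
By homogeneity, $\bar g+h/M$ is a majorant of $f$.

By Minkowski's inequality with exponent $1/p$, the functional $\|\cdot\|_t$ is a $p$-norm. Hence
$$D_t(f)^p\le(1+1/M)^pN^{1-p}\lambda^p+M^{-p}\|h\|_t^p.$$
Adding a small strictly positive function to a majorant gives a majorant, so we may let $\|h\|_t$ tend to $D_t(f)$. We absorb the last term into the left side and let $\lambda\to S_t(f)$. This proves the theorem with
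$$c_p=\inf_{M\ge2}\ (1+1/M)\,(2^{11}M^5)^{1/p-1}\,(1-M^{-p})^{-1/p}.$$
Letting $M\to\infty$ gives $c_1=1$. The choice $M=\lceil1/(1-p)\rceil$ gives the estimate as $p\to1$. ∎

This proof used the fact that the sets $J_i$ are intervals, which is special to couples. For more spaces we need two hypotheses.

A lattice $X$ has the *Fatou property* if $0\le g_k\uparrow g$ and $\sup\|g_k\|<\infty$ imply $g\in X$ and $\|g\|=\sup\|g_k\|$. It is *$r$-convex*, $0<r\le1$, if
$$\big\|(|g|^r+|h|^r)^{1/r}\big\|^r\le\|g\|^r+\|h\|^r.$$
The quasi-Banach lattices which are $r$-convex for some $r$ after renorming are Kalton's $L$-convex lattices, and not every quasi-Banach lattice is of this kind [5]. We write $X'$ for the Köthe dual.

We shall use two classical results.

- Every sequence of nonnegative measurable functions $g_k$ admits convex combinations $\tilde g_k\in{\rm conv}(g_k,g_{k+1},\dots)$ converging a.e. in $[0,\infty]$ [2, Lemma A1.1].
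- If $Y$ is a normed function lattice with the Fatou property, then $\|g\|_Y=\sup\{\int g\xi\,d\mu:\xi\ge0,\ \|\xi\|_{Y'}\le1\}$ for every measurable $g\ge0$ (the Lorentz–Luxemburg theorem, [9, Chapter 15]).

**Theorem 4.** *Let $X_0,\dots,X_n$ be $r$-convex function lattices with the Fatou property, and let $(A_0,\dots,A_n)$ be a compatible tuple of quasi-Banach spaces. For every measurable $f$,*
$$S_t(f)\le K_t(f)\le(n+1)^{2/r}S_t(f),$$
*and this remains true if only strictly positive weights are used in (3). In particular $f\in\sum X_j(A_j)$ if and only if $S_t(f)<\infty$. If $r=1$ and the $A_j$ are Banach spaces, then*
$$K_t(f)=S_t(f)=\sup\Big\{\int K(u;f)\,d\mu:\ u_j\ge0,\ \|u_j\|_{X_j'}\le t_j\text{ for all }j\Big\}.\tag{8}$$

**Proof:** Let $S_t^+(f)$ be the supremum (3) over strictly positive weights, and let $\lambda>S_t^+(f)$. Powers of vectors are taken coordinatewise. Put
$$k(\omega,u)=\inf\Big\{\sum u_j\|x_j\|^r:\ f(\omega)=\sum x_j\Big\}.$$
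This is measurable for the reason given in (2).

For a strictly positive weight $\phi$, choose $g\ge0$ with $\|g\|_t<\lambda$ and $K(\phi^{1/r};f)\le\langle\phi^{1/r},g\rangle$. Then
$$k(\phi)\le(n+1)^{1-r}K(\phi^{1/r};f)^r\le(n+1)^{1-r}\langle\phi,g^r\rangle.$$
So Lemma 3 applies to $\mathcal H=\{H\ge0:\|H^{1/r}\|_t<\lambda'\}$, where $\lambda'=(n+1)^{1/r-1}\lambda$. This set is convex, because $H\mapsto\||H|^{1/r}\|_{X_j}^r$ is a norm and $1/r\ge1$.

Let $(u^i)$ be a dense sequence in $(0,\infty)^{n+1}$. For each $m$, Lemma 3 gives $H^m\in\mathcal H$ with
$$k(u^i)\le(1+1/m)\langle u^i,H^m\rangle\qquad(i\le m).$$
Apply the first result quoted above on $n+1$ disjoint copies of $\Omega$. Convex combinations of the tails of $(H^m)$ then converge a.e. to some $H$. By the Fatou property, $H$ is finite a.e. and $\|H^{1/r}\|_t\le\lambda'$. We have $k(u^i)\le\langle u^i,H\rangle$ for every $i$. Since $k$ is nondecreasing, it follows that $k(u)\le\langle u,H\rangle$ for every $u\ge0$.

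If $r=1$, then $H$ is a majorant, so $D_t(f)=S_t^+(f)=S_t(f)$. In general, take $u_j=1/(H_j(\omega)+\eta)$ with $\eta>0$. This produces a decomposition of $f(\omega)$ with $\|x_j\|^r\le(n+1)(H_j(\omega)+\eta)$. Letting $\eta\to0$ shows that $(n+1)^{1/r}H^{1/r}$ is a majorant. Lemma 2 now gives the asserted inequalities and the first equality in (8).

It remains to identify the last supremum in (8). It is at most $D_t(f)$ by Hölder's inequality. Conversely, let $\phi$ be strictly positive, and let $Y=\sum\phi_jX_j$, normed by
$$\|g\|_Y=\inf\{\|h\|_t:\ h\ge0,\ |g|\le\langle\phi,h\rangle\}.$$
The same passage to convex combinations shows that $Y$ has the Fatou property. Moreover $\|\xi\|_{Y'}=\max_jt_j^{-1}\|\xi\phi_j\|_{X_j'}$. Since $\xi K(\phi;f)=K(\xi\phi;f)$ for $\xi\ge0$, the Lorentz–Luxemburg theorem bounds $\|K(\phi;f)\|_Y$ by the last supremum in (8). ∎

For $X_0=L_1$ and $X_1=L_\infty$ we may take $u_0=1$ in (8), and we get exactly (1). For other Lebesgue spaces the formula keeps the same shape.

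**Corollary 5.** *Let $0<p_0\le p_1\le\infty$, with $p_0<\infty$, and let $1/q=1/p_0-1/p_1$. For every quasi-Banach couple and every measurable $f$,*
$$K_t(f;L_{p_0}(A_0),L_{p_1}(A_1))\approx\sup_{\psi\ge0,\ \|\psi\|_q\le t}\Big(\int K_{\psi(\omega)}(f(\omega);A_0,A_1)^{p_0}\,d\mu(\omega)\Big)^{1/p_0},$$
*with constants depending only on $p_0$.*

**Proof:** Write $s=p_0$, and let $B$ be the right side. Hölder's inequality gives $B\le2^{1/s}K_t(f)$. For the converse we use Theorem 4 with $r=\min(s,1)$. By homogeneity it suffices to consider weights $(1,\psi)$ with $\psi>0$.

Put $g=K_\psi(f)$. The exponent conjugate to $p_1/s$ is $q/s$, so the Lorentz–Luxemburg theorem gives
$$K_{t^s}(g^s;L_1,\psi^sL_{p_1/s})=\sup\Big\{\int(\xi g)^s\,d\mu:\ 0\le\xi\le1,\ \|\xi\psi\|_q\le t\Big\}.$$
This is at most $B^s$, because $\xi K_\psi(f)\le K_{\xi\psi}(f)$. Now $g^s\le H_0+\psi^sH_1$ implies $g\le2^{1/s}(H_0^{1/s}+\psi H_1^{1/s})$. Hence $S_t^+(f)\le2^{1+1/s}B$. ∎

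**Remarks 6.** (i) For $p_1=\infty$, Corollary 5 is the converse of inequality (15) in [7, Remark 9]. This case can also be reached through the $E$-functional, which is the subject of [3]. For finite $p_1$, other equivalent expressions follow from the power theorem [1], as is pointed out in [7]. Formula (8) is the one that convex duality suggests. The main new point is that Theorem 1 holds where duality and weak compactness are unavailable, together with the two results below which mark its limits.

(ii) The inequality $D_t\le c_pS_t$ was proved for any measurable family of nonnegative, continuous, concave, homogeneous functions of $u$ with a majorant of finite norm. Apply it to $|g(\omega)|u_0^{1-\theta}u_1^\theta$. For arbitrary $p$-normed lattices and $g$ in the Calderón product, we find
$$\|g\|_{X_0^{1-\theta}X_1^\theta}\approx\sup_{w>0}\|g\|_{w^{-\theta}X_0+w^{1-\theta}X_1}.$$
For Banach lattices, the idea of testing such spaces against weighted sums goes back to Ovchinnikov [6].

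It is natural to ask whether Theorem 1 extends to all tuples without the hypotheses of Theorem 4. It does not, even if only one of three lattices violates one of these hypotheses.

**Theorem 7.** *Let $R\ge2$ and $0<p<1$. There are a Banach triple $(A_0,A_1,A_2)$, function lattices $X_0,X_1,X_2$ and $f\in\sum X_j(A_j)$ such that, for $t=(1,1,1)$,*
$$S_t(f)\le12\qquad\text{and}\qquad K_t(f)\ge R/2.$$
*Here $X_0,X_1$ are Banach lattices with the Fatou property, and $X_2$ can be chosen to be either*

*(a) a complete $p$-normed lattice with the Fatou property, or*

*(b) a Banach lattice.*

**Proof:** Let $A_0,A_1,A_2$ be the spaces of sequences $(x_k)_{k\ge1}$ with norms $\sup R^k|x_k|$, $\sup R^{-k}|x_k|$ and $\sup|x_k|$. Fix $m\ge1$, put $L=2^{m+1}-1$, and let $x$ be the indicator of $\{1,\dots,L\}$. Every decomposition $x=x^0+x^1+x^2$ satisfies
$$1\le R^{-k}\|x^0\|_{A_0}+R^k\|x^1\|_{A_1}+\|x^2\|_{A_2}\qquad(1\le k\le L).\tag{9}$$
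Assigning each coordinate to the space in which it costs least, we also get
$$K(u;x)\le3\max_{1\le k\le L}\min(u_0R^k,\ u_1R^{-k},\ u_2).\tag{10}$$

Let $\Omega=\{0,1,2\}^{\mathbf N}$, with the product probability $P$ under which each coordinate $\omega_i$ takes the values $0,1,2$ with probabilities $\epsilon,\epsilon,1-2\epsilon$, where $\epsilon=R^{-L}$. Let $f\equiv x$. There are countably many functions $\Omega\to\{1,\dots,L\}$ depending on finitely many coordinates. Inserting constant functions as delays, we list them all in a sequence $(\tau_i)$ such that $\tau_i$ depends only on $\omega_1,\dots,\omega_{i-1}$.

For $I\subset\mathbf N$ with $|I|\le m$ and for $\omega\in\Omega$, we run a binary search. Start with $C=\{1,\dots,L\}$ and go through the $i\in I$ in increasing order. If $C$ has at least as many points above $\tau_i(\omega)$ as below it, put $\alpha_i(\omega)=0$ and keep only the points above. Otherwise put $\alpha_i(\omega)=1$ and keep only the points below. The number $|C|+1$ is at most halved at each step, so some point survives. Let $k_I(\omega)$ be the least survivor. Then for $i\in I$
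$$\alpha_i=0\ \Rightarrow\ \tau_i<k_I,\qquad\alpha_i=1\ \Rightarrow\ \tau_i>k_I.\tag{11}$$

Let $G_I=\{\omega:\omega_i=\alpha_i(\omega)\text{ for all }i\in I\}$ and $Q_I=\epsilon^{-|I|}1_{G_I}P$. Each $\alpha_i$ depends only on the coordinates before the $i$-th. Integrating from the last coordinate to the first, we see that $Q_I$ is a probability, and that $Q_I(\omega_i=0)=Q_I(\omega_i=1)=\epsilon$ for $i\notin I$. Define
$$\|g\|_{X_0}=R\sup_{|I|\le m}\int|g|R^{-k_I}\,dQ_I,\qquad\|g\|_{X_1}=R\sup_{|I|\le m}\int|g|R^{k_I}\,dQ_I.$$
These norms have the Fatou property and are equivalent to the norm of $L_1(P)$. For every $i$,
$$\|R^{\tau_i}1_{\{\omega_i=0\}}\|_{X_0}\le1,\qquad\|R^{-\tau_i}1_{\{\omega_i=1\}}\|_{X_1}\le1.\tag{12}$$
Indeed, the terms with $i\in I$ are at most $1$ by (11), and the other terms are at most $R^L\epsilon=1$.

Given a weight $\phi$, let $\tau(\omega)$ be the least $k$ attaining the maximum in (10) for $u=\phi(\omega)$. Choose $i$ with $P(\tau\ne\tau_i)$ so small that $\|R^L1_{\{\tau\ne\tau_i\}}\|_{X_0}\le1$. By (10) and (12), we have $K(\phi;f)\le\langle\phi,h\rangle$ for
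$$h_0=3R^{\tau_i}1_{\{\omega_i=0\}}+3R^L1_{\{\tau\ne\tau_i\}},\qquad h_1=3R^{-\tau_i}1_{\{\omega_i=1\}},\qquad h_2=3\cdot1_{\{\omega_i=2\}},\tag{13}$$
and $\|h_0\|_{X_0}+\|h_1\|_{X_1}\le9$.

Next put $F_I=\{\omega:\omega_i\ne2\text{ for all }i\in I\}$ and
$$E_k(g)=\inf_{|I|\le k}\|g1_{F_I}\|_\infty\qquad(k\ge0).$$
Then $E_0(g)=\|g\|_\infty$, $E_1(h_2)=0$, and $E_{k+l}(g+g')\le E_k(g)+E_l(g')$.

Let $f=f_0+f_1+f_2$ and $a_j=\|f_j(\cdot)\|_{A_j}$. If $E_m(a_2)<1/2$, there is $I$ with $|I|\le m$ and $a_2<1/2$ a.e. on $F_I\supset G_I$. Integrate (9), with $k=k_I(\omega)$, against $Q_I$. This shows that
$$E_m(a_2)\ge1/2\qquad\text{or}\qquad\|a_0\|_{X_0}+\|a_1\|_{X_1}\ge R/2.\tag{14}$$

To prove (a), let $\alpha=1/p-1$, choose $m$ with $(m+1)^\alpha\ge R$, and let $X_2$ be $L_\infty$ with
$$\|g\|_{X_2}=\max_{0\le k\le m}(k+1)^\alpha E_k(g).$$
Then $\|h_2\|_{X_2}=3$, so $S_t(f)\le12$. By (14), $K_t(f)\ge R/2$.

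We check that $X_2$ is $p$-normed. For $0<\theta<1$, use $E_k(g+g')\le E_l(g)+E_{k-l}(g')$ with $l=\lfloor\theta(k+1)\rfloor$. This gives
$$\|g+g'\|\le\theta^{-\alpha}\|g\|+(1-\theta)^{-\alpha}\|g'\|.$$
The choice $\theta=\|g\|^p/(\|g\|^p+\|g'\|^p)$ yields the $p$-triangle inequality.

We check the Fatou property for each $E_k$. Let $0\le g_\nu\uparrow g$ and $\lambda>\sup E_k(g_\nu)$. Choose $I_\nu$ with $|I_\nu|\le k$ and $g_\nu\le\lambda$ a.e. on $F_{I_\nu}$. Along a subsequence, $I_\nu=I\cup I'_\nu$, where $I$ is fixed, $|I'_\nu|=d$ is constant, and the elements of $I'_\nu$ tend to infinity. For $B=F_I\cap\{g_l>\lambda\}$ we have $P(B\cap F_{I'_\nu})=0$ when $\nu\ge l$. On the other hand $P(B\cap F_{I'_\nu})\to(2\epsilon)^dP(B)$, as one sees by approximating $B$ by cylinder sets. So $P(B)=0$ for every $l$, and $E_k(g)\le\lambda$. This proves (a).

To prove (b), take the disjoint union of the spaces $\Omega_m$ constructed above for $m=1,2,\dots$, and let $f$ be the corresponding constant on each $\Omega_m$. Let $X_0,X_1$ be the $\ell_\infty$-sums of the lattices above. Let $X_2$ be $L_\infty$ with
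$$\|g\|_{X_2}=\max\Big(\|g\|_\infty,\ R\,\inf_{k\ge1}\sup_mE_k(g|_{\Omega_m})\Big).$$
This is a norm, equivalent to $\|\cdot\|_\infty$, and $f\in X_2(A_2)$. Using (13) on each $\Omega_m$ gives $S_t(f)\le12$. If $\|a_2\|_{X_2}<R/2$, there is $k$ such that $E_k(a_2|_{\Omega_m})<1/2$ for all $m$. Then (14), on $\Omega_m$ with $m=k$, gives $\|a_0\|_{X_0}+\|a_1\|_{X_1}\ge R/2$. Thus $K_t(f)\ge R/2$. ∎

Taking $\ell_\infty$-sums over $R=2,3,\dots$ gives, in each case, fixed spaces for which $K_t$ and $S_t$ are not equivalent.

We conclude by using the same device, a fresh coordinate for each weight, to test the constant in Theorem 1. We do not determine its best value for fixed $p<1$, but we obtain its order as $p\to1$.

**Proposition 8.** *As $p\to1$, every constant for which (5) holds for all Banach couples and all complete $p$-normed function lattices is at least*
$$1+\big(\tfrac12+o(1)\big)(1-p)\log\tfrac1{1-p}.$$

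**Proof:** Let $A_0=\mathbf R\times\{0\}$, $A_1=\{0\}\times\mathbf R$, $f\equiv(1,1)$ and $t=1$. Then $K(u;f)=u_0+u_1$ and $K_1(f)=\|1\|_{X_0}+\|1\|_{X_1}$.

Let $\Omega=[0,1]^{\mathbf N}$ with the product Lebesgue measure $P$. Choose a sequence $(\sigma_i)$, dense for the $L_1$-norm among the $[0,1]$-valued functions, such that $\sigma_i$ depends only on $\omega_1,\dots,\omega_{i-1}$. Put
$$U_i=\{\sigma_i<1/4\},\qquad V_i=\{\sigma_i>3/4\},\qquad B_i=\Omega\setminus(U_i\cup V_i),\qquad C_i=\{\omega_i<1-\sigma_i\},$$
and let $a_i=P(U_i)$, $b_i=P(V_i)$. Define
$$g_i^0=\tfrac43\,1_{U_i}+\frac{1_{B_i\cap C_i}}{1-\sigma_i},\qquad g_i^1=\tfrac43\,1_{V_i}+\frac{1_{B_i\setminus C_i}}{\sigma_i},$$
$$w_i^0=1+\tfrac23(a_i-b_i),\qquad w_i^1=2-w_i^0.$$
Let $\|g\|_{X_j}$ be the infimum of
$$\Big(\sum(c_iw_i^j)^p+(2\|y\|_1)^p\Big)^{1/p}\tag{15}$$
over all finite sums with $|g|\le\sum c_ig_i^j+y$, where $c_i\ge0$ and $y\ge0$. We have $\int g_i^0\,dP=1+a_i/3-b_i\le w_i^0$, and symmetrically for $j=1$. So these are lattice $p$-norms lying between $\|\cdot\|_1$ and $2\|\cdot\|_1$.

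By homogeneity it suffices to consider weights $(1-\sigma,\sigma)$. Since $(1-\sigma_i)g_i^0+\sigma_ig_i^1\ge1$ and $0\le g_i^j\le4$, the functions $h_j=g_i^j+4|\sigma-\sigma_i|$ satisfy $(1-\sigma)h_0+\sigma h_1\ge1$. Taking $\|\sigma-\sigma_i\|_1$ small, we get $S_1(f)\le2$.

Put $\gamma=\sqrt{1-p}$ and $\rho=(2\gamma)^{1-1/p}$. Then $\rho$ has the expansion in the statement. Take $p$ so close to $1$ that $\rho\le\min(2p,1+\gamma/12)$. By symmetry it remains to show that $\|1\|_{X_0}\ge\rho$. Suppose that $1\le\sum c_ig_i^0+y$, and write $s=\sum c_iw_i^0$ and $v=\|y\|_1$.

Assume first that $c_i\ge\gamma$ for some $i$. Consider the probability
$$Q=\big(1+\tfrac13\,1_{B_i}(1-\sigma_i-1_{C_i})\big)P.$$
Its density lies in $[2/3,4/3]$, depends only on $\omega_1,\dots,\omega_i$, and has mean $1$ in the variable $\omega_i$. Hence for $l\ne i$
$$\int g_l^0\,dQ=1+\tfrac13Q(U_l)-Q(V_l)\le1+\tfrac49a_l-\tfrac23b_l\le w_l^0,$$
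while
$$\int g_i^0\,dQ=1+\tfrac13a_i-b_i-\tfrac13\int_{B_i}\sigma_i\,dP\le w_i^0-\tfrac1{12}.$$
Integrating against $Q$ gives $1\le s-\gamma/12+4v/3$. So (15) is at least $s+2v\ge1+\gamma/12\ge\rho$.

Assume now that all $c_i<\gamma$. Then $c_iw_i^0\le2\gamma$, so (15) is at least $\rho s^{1/p}+2v$. If $v>1$, this exceeds $2\ge\rho$. If $v\le1$, integrating against $P$ gives $s\ge1-v$, and Bernoulli's inequality gives
$$\rho s^{1/p}+2v\ge\rho(1-v/p)+2v\ge\rho.$$
Thus $K_1(f)\ge2\rho\ge\rho\,S_1(f)$. ∎
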